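\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\bC{\mathbf C}
\def\bQ{\mathbf Q}
\def\bZ{\mathbf Z}
\def\bP{\mathbf P}
\def\bI{\mathbf I}
\def\bg{\mathbf g}
\def\bk{\mathbf k}
\def\bgh{\hat{\mathbf g}}
\def\hW{\widehat W}
\def\hR{\widehat R}
\def\hV{\hat V}
\def\fB{\mathfrak B}
\def\fM{\mathfrak M}
\def\fU{\mathfrak U}
\def\cA{\mathcal A}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cJ{\mathcal J}
\def\cO{\mathcal O}
\def\cS{\mathcal S}
\def\cV{\mathcal V}
\def\l{\lambda}
\def\la{\langle}
\def\ra{\rangle}
\def\ox{\otimes}
\def\fus{N^{(k)\,\nu}_{\lambda,\mu}}

\begin{document}

\title[A Positive Orbit Sum for Fusion Coefficients]
{A Positive Orbit Sum for Fusion Coefficients and the Fusion PRV Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

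\begin{abstract}
Feingold and Fredenhagen expressed each fusion coefficient of an affine
Kac-Moody algebra as the dimension of a subspace of one weight space. We
extend their theorem to a family of sums without signs, one for each subset
$J$ of the affine Dynkin diagram, their formula being the case $J=\emptyset$.
Each sum is valid above an explicit level, and this bound is sharp. We deduce
that the fusion analogue of the PRV conjecture holds in every type, with
multiplicities, when one of the weights is far enough from the affine wall. We
also show that the conjecture is false in every type other than $A$ and $C$,
and we determine all levels at which it holds for a classical Lie algebra.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The fusion coefficients $\fus$ of an affine Kac-Moody algebra count
intertwining operators between its integrable modules of level $k$ \cite{FZ}.
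They can be computed from the Kac-Walton formula \cite{Kac,Wa1}, an alternating
sum over the affine Weyl group, but the cancellations make it hard to see when
they are nonzero. Walton \cite{Wa2} proposed a formula without signs, modelled
on the tensor product formula of Parthasarathy, Ranga Rao and Varadarajan
\cite{PRV}. Feingold and Fredenhagen \cite{FF} proved it: $\fus$ is the
dimension of an explicit subspace of the weight space $V^\l_{\nu-\mu}$. That
weight space usually lies deep inside the module $V^\l$, so it remains
difficult to exhibit a vector in the subspace.

Our main result, Theorem \ref{main}, spreads the count over many weight
spaces. For a subset $J$ of the affine Dynkin diagram it gives
$$\fus=\sum_{\xi}\dim S_J(\xi),\qquad S_J(\xi)\subseteq V^\l_{\nu-\xi}.$$
Here $\xi$ runs over the orbit of $\mu$ under the reflection group of $J$, and
$S_J(\xi)$ is again a joint kernel of powers of root vectors. The formula holds
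when $\la\l,\theta\ra+a_J\le k+1$, where $a_J$ is the sum of the comarks in
$J$, and this bound cannot be relaxed. For $J=\emptyset$ the bound is
automatic and we recover \cite{FF}.

For larger $J$ the sum reaches the extremal weight spaces, where its terms are
easy to evaluate. This bears on the fusion analogue of the PRV conjecture, as
formulated by Boysal \cite[Conjecture 3.3]{Bo2}. To our knowledge that
conjecture was known only in type $A$, by work of Belkale \cite{Be}, and when
one weight is much larger than another \cite{Bo2}. We prove it in all types,
with a lower bound on multiplicities, whenever $\la\l+\rho,\theta\ra\le k$. By
separate arguments we show that it fails at every level $k\equiv2\pmod4$
outside types $A$ and $C$, and that a classical Lie algebra has no other bad
levels. For exceptional Lie algebras we do not determine all the bad levels.

The model for the main theorem is the use of Demazure modules in the study of
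tensor products by Kumar \cite{Ku1,Ku2}, Mathieu \cite{Ma}, Polo \cite{Po} and
van der Kallen \cite{vdK}. The case where $J$ is the finite Dynkin diagram and
$k$ is large is essentially contained in that work. The corresponding slices
of affine modules are studied in \cite{CK}. Extending a section from a dense
orbit by normality is an idea used in \cite{MPR}. The new difficulty at a fixed
level is a vanishing theorem. We obtain it on a moduli space of parabolic
bundles, following the approach to line bundles in \cite{Te} and using the
familiar device of adding marked points (see \cite{SZ}). In a different
direction, type $A$ conformal blocks have recently been studied through theta
bases in \cite{Fei}.

Section two fixes notation, and section three recalls the theorem of \cite{FF}
and the conjecture. Section four states our results, works out the case of
$sl_2$, and derives the consequences of the main theorem. Section five reviews
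the geometry of bundles on the projective line. In section six we filter
Walton's space, and in section seven we complete the proof of the main theorem.
Section eight treats the counterexamples and the classical Lie algebras.

\section{Background and Notation}

Let $\bg$ be a complex simple Lie algebra of rank $\ell$, with Cartan
subalgebra $H$, Weyl group $W$, simple roots $\alpha_1,\dots,\alpha_\ell$,
fundamental weights $\l_1,\dots,\l_\ell$ and Weyl vector $\rho$. The highest
root $\theta$ satisfies $(\theta,\theta)=2$, and we put
$\la\xi,\alpha\ra=2(\xi,\alpha)/(\alpha,\alpha)$. The irreducible module of
highest weight $\l$ is $V^\l=\bigoplus_\beta V^\l_\beta$, and its dual has
highest weight $\l^*$. We regard $B_2$ as type $C$ and $D_3$ as type $A$.

Let $\bgh=\bg\ox\bC[t,t^{-1}]\oplus\bC c\oplus\bC d$ be the affine algebra,
with null root $\delta$ and additional simple root $\alpha_0=\delta-\theta$.
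Its fundamental weights are $\Lambda_i=a_i\Lambda_0+\l_i$, where $\l_0=0$,
$a_0=1$ and $a_i=(\l_i,\theta)$ for $i\ge1$. The dual Coxeter number is
$h^\vee=\sum_ia_i=(\rho,\theta)+1$. Let $\hR$ be the set of real roots
$\alpha=\bar\alpha+n\delta$, and $\hR^+$ the set of positive ones. We let
$\bg\ox\bC[t,t^{-1}]$ act on $V^\l$ by evaluation at $t=1$. Thus the root
vector $e_\alpha=e_{\bar\alpha}\ox t^n$ acts as $e_{\bar\alpha}$. We write
$e_i=e_{\alpha_i}$ and $f_i=e_{-\alpha_i}$, so that $e_0$ acts as
$e_{-\theta}$.

Fix a level $k\ge1$ and put $\hat\xi=k\Lambda_0+\xi$ for $\xi\in H^*$. Then
$$\la\hat\xi,\bar\alpha+n\delta\ra
=\frac{2\,((\xi,\bar\alpha)+nk)}{(\bar\alpha,\bar\alpha)}.$$
The affine Weyl group $\hW$ has generators $r_0,\dots,r_\ell$, length function
$|w|$ and Bruhat order $\le$. It acts on $H^*$ at level $k$, with no shift by
$\rho$, according to
$$r_\alpha\circ\xi=\xi-\la\hat\xi,\alpha\ra\,\bar\alpha .$$
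This identifies $\hW$ with $W\ltimes kQ_{\rm long}$, where $Q_{\rm long}$ is
the lattice spanned by the long roots. Each orbit of integral weights contains
exactly one element of $P_k^+$, the set of dominant integral $\l$ with
$\la\l,\theta\ra\le k$. The stabilizer of $\mu\in P_k^+$ is finite, and is
generated by the $r_i$ with $\la\hat\mu,\alpha_i\ra=0$. We write $\hV^\mu$ for
the irreducible $\bgh$-module of highest weight $\hat\mu$. The fusion
coefficient $\fus$ is symmetric in $\l$, $\mu$ and $\nu^*$.

For $J\subseteq\{0,\dots,\ell\}$, let $\hW_J$ be the group generated by the
$r_j$ with $j\in J$, and let $\hR_J$ be the set of real roots in the span of
the $\alpha_j$ with $j\in J$. Put
$$a_J=\sum_{j\in J}a_j,\qquad \rho_J=\sum_{j\in J}\l_j .$$

\section{Tensor and Fusion Product Decompositions}

Our starting point is the following theorem. We give it in Walton's form,
which is shown in \cite{FF} to be equivalent to the form stated there.

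\begin{theorem}[{\cite[Theorem 6.2]{FF}}]\label{ff}
For $\l,\mu,\nu\in P_k^+$, the coefficient $\fus$ is the dimension of the
Walton space
$$\{v\in V^\l_{\nu-\mu}\ |\ e_i^{\la\hat\mu,\alpha_i\ra+1}v=0,\
0\le i\le\ell\}.$$
\end{theorem}

Without the condition for $i=0$, this is the formula of \cite{PRV} for the
multiplicity of $V^\nu$ in $V^\l\ox V^\mu$. The classical PRV conjecture says
that this multiplicity is positive when $\nu\in W\l+W\mu$. It was proved by
Kumar \cite{Ku1} and Mathieu \cite{Ma}. Kumar \cite{Ku2} then proved Verma's
refinement, which bounds the multiplicity below by the number of inequivalent
ways of writing $\nu$ in this form.

We call $(\l,\mu,\nu)\in(P_k^+)^3$ a \emph{PRV triple} if
$\nu\in\hW\circ(\mu+\gamma)$ for some $\gamma\in W\l$. Equivalently,
$\nu-\xi\in W\l$ for some $\xi\in\hW\circ\mu$. A third form of the condition
is that
\begin{equation}\label{sym}
w_1\l+w_2\mu+w_3\nu^*\in kQ_{\rm long}\quad\hbox{for some }w_1,w_2,w_3\in W,
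\end{equation}
so it has the same symmetry as the fusion coefficient. The \emph{fusion PRV
conjecture} \cite[Conjecture 3.3]{Bo2} asserts that $\fus\ge1$ for every PRV
triple. In type $A$ it follows from Belkale's quantum saturation theorem
\cite{Be}; see \cite{Bo1}.

\section{The Main Theorem and its Consequences}

Fix $\l,\mu,\nu\in P_k^+$ and $J\subseteq\{0,\dots,\ell\}$. For
$\xi\in\hW_J\circ\mu$ and $\alpha\in\hR^+$ define
$$p_J(\xi,\alpha)=
\begin{cases}
\max(1,\la\hat\xi,\alpha\ra)&\hbox{if }\alpha\in\hR_J,\\
\la\hat\xi,\alpha\ra+1&\hbox{if }\alpha\notin\hR_J.
\end{cases}$$
This is a positive integer, because $\hW_J$ permutes $\hR^+\setminus\hR_J$. Put
$$S_J(\xi)=\{v\in V^\l_{\nu-\xi}\ |\ e_\alpha^{\,p_J(\xi,\alpha)}v=0
\hbox{ for all }\alpha\in\hR^+\}.$$

\begin{theorem}\label{main}
Let $\l,\mu,\nu\in P_k^+$ and $J\subseteq\{0,\dots,\ell\}$.
\begin{enumerate}
\item[(a)] Let $w$ be the longest element of $\hW_J$ with $w\circ\mu=\xi$. In
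the definition of $S_J(\xi)$ it is enough to use the finitely many
$\alpha\in\hR^+$ with $|r_\alpha w|\le|w|+1$. In particular,
$S_\emptyset(\mu)$ is the Walton space.
\item[(b)] The Walton space has a filtration whose associated graded space
embeds in $\bigoplus_{\xi\in\hW_J\circ\mu}S_J(\xi)$.
\item[(c)] This embedding is an isomorphism if
\begin{equation}\label{hyp}
\la\l,\theta\ra+a_J\le k+1 .
\end{equation}
In that case
\begin{equation}\label{formula}
\fus=\sum_{\xi\in\hW_J\circ\mu}\dim S_J(\xi).
\end{equation}
\end{enumerate}
\end{theorem}

Condition \eqref{hyp} is automatic when $a_J\le1$. When $J$ is the whole
diagram it reads $\la\l+\rho,\theta\ra\le k$, and the sum runs over a full
affine Weyl group orbit.

Before the proof, let us look at $\bg=sl_2$ with $J=\{0,1\}$, writing weights
as integers. The orbit of $\mu$ is $\pm\mu+2k\bZ$, and
$$S_J(\xi)=\{v\in V^\l_{\nu-\xi}\ |\
e^{\max(1,\xi)}v=f^{\max(1,k-\xi)}v=0\}.$$
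Suppose that $0<\mu<k$, that $\l\ge|\mu-\nu|$ and that $\l+\mu+\nu$ is even.
The term $\xi=\mu$ equals $1$ exactly when $\l<\min(\mu+\nu,2k-\mu-\nu)$. The
term $\xi=-\mu$ equals $1$ exactly when $\l=\mu+\nu$, and the term $\xi=2k-\mu$
exactly when $\l=2k-\mu-\nu$. All other terms vanish. The sum gives the usual
fusion rule, except that it counts twice when $\l=\mu+\nu=k$. That case is
excluded by \eqref{hyp}.

The same overcount occurs for every $\bg$ and every $J$ for which \eqref{hyp}
is a restriction.

\begin{corollary}\label{sharp}
Suppose $a_J\ge2$. Take $k=a_J$, $\l=\theta$ and $\mu=\nu=\rho_J$, so that
$\la\l,\theta\ra+a_J=k+2$. Then \eqref{formula} fails.
\end{corollary}

\begin{proof}
Here $\hat\mu=\sum_{j\in J}\Lambda_j$. The Walton space is
$\{x\in H\ |\ \bar\alpha_i(x)=0\hbox{ for }i\notin J\}$, of dimension $|J|-1$
(compare \cite{UW}). So it suffices to show that $e_j\in S_J(r_j\circ\mu)$ for
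each $j\in J$. By part (a) we need only check the roots $\alpha_j$, $\alpha_i$
and $r_j\alpha_i$ with $i\ne j$. Their exponents are $1$,
$1-\la\alpha_j,\alpha_i\ra$ and $1$, respectively. The first condition is
trivial and the second is a Serre relation. The third holds because
$r_j\alpha_i+\alpha_j=r_j(\alpha_i-\alpha_j)$ is not a root.
\end{proof}

The next consequence is a fusion version of Verma's refinement. For
$J=\{1,\dots,\ell\}$ and large $k$ it is the theorem of \cite{Ku2}.

\begin{corollary}\label{verma}
Assume \eqref{hyp}. Then $\fus$ is at least the number of orbits of the
stabilizer of $\nu$ in $\hW_J$ on the set
$\{\xi\in\hW_J\circ\mu\ |\ \nu-\xi\in W\l\}$. In particular, a PRV triple has
$\fus\ge1$ as soon as one of its three weights $\eta$ satisfies
$\la\eta+\rho,\theta\ra\le k$.
\end{corollary}

\begin{proof}
The stabilizer is a finite reflection group. So each orbit contains a $\xi$
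with $\la\hat\xi,\alpha\ra\le0$ for all positive $\alpha\in\hR_J$ such that
$\la\hat\nu,\alpha\ra=0$. An extremal vector of weight $\nu-\xi$ is killed by
$e_\alpha^p$ whenever
$$p>\max(0,\la\hat\xi,\alpha\ra-\la\hat\nu,\alpha\ra).$$
Since $\hat\nu$ is dominant, our choice of $\xi$ ensures that
$p=p_J(\xi,\alpha)$ satisfies this inequality for every $\alpha\in\hR^+$. Hence
$S_J(\xi)\ne0$. For the last statement, take $J$ to be the whole diagram and
use the symmetry \eqref{sym}.
\end{proof}

Without a restriction on the weights the situation is as follows.

\begin{theorem}\label{prv}
\begin{enumerate}
\item[(a)] Suppose that $\bg$ is not of type $A$ or $C$, and that
$k\equiv2\pmod4$. Then $\l=\mu=\nu=\frac k2\theta$ is a PRV triple with
$\fus=0$.
\item[(b)] For $\bg$ of classical type, the fusion PRV conjecture holds for all
pairs $(\bg,k)$ not covered by {\rm(a)}. In types $B$ and $D$ it also holds, at
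every level, for the triples containing a weight with half-integral
coordinates.
\end{enumerate}
\end{theorem}

\section{Review of Bundles on the Projective Line}

Let $G$ be the simply connected group with Lie algebra $\bg$, with opposite
Borel subgroups $B$, $B^-$ and maximal torus $T$. Let $\fB$ be the smooth stack
of $G$-bundles on $\bP^1$ with a reduction to $B$ at $0$ and a reduction to
$B^-$ at $\infty$. It is the quotient of Kashiwara's thick flag scheme by an
Iwahori subgroup.

Let $I^+\subset G[t]$ and $I^-\subset G[t^{-1}]$ be the preimages of $B$ and
$B^-$. A transition function $g\in G[t,t^{-1}]$ defines a point $[g]$ of $\fB$
which depends only on $I^+gI^-$. The points of $\fB$ are the $[w]$ with
$w\in\hW$. The automorphism group $I^+\cap wI^-w^{-1}$ of $[w]$ is generated by
$T$ and the root subgroups of those $\alpha\in\hR^+$ with $w^{-1}\alpha<0$. The
reduced closure $Z_w$ of $[w]$ has codimension $|w|$ and consists of the $[y]$
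with $y\ge w$. Put $\partial Z_w=\bigcup_{y>w}Z_y$ and $D_i=Z_{r_i}$.

\begin{theorem}[\cite{KS,Kat,Ku3}]\label{schubert}
\begin{enumerate}
\item[(a)] Each $Z_w$ is normal and has rational singularities.
\item[(b)] The scheme-theoretic intersection of two reduced unions of the
$Z_w$ is reduced.
\item[(c)] $\omega_{Z_w}\cong\omega_\fB(D_0+\dots+D_\ell)\ox
\cO_{Z_w}(-\partial Z_w)$.
\end{enumerate}
\end{theorem}

The finite dimensional Schubert cells are smooth charts of $\fB$, in which
$Z_w$ becomes an open subset of a Richardson variety. So (a) follows from
\cite[Theorem 3.2]{KS}, and (b) is the standard consequence of the compatible
Frobenius splittings in \cite[Section 5]{KS} and \cite{Kat}. Part (c) is
Kashiwara's formula \cite[Theorem 10.4]{Ku3}. The isomorphism given there is
unique up to a scalar. It descends to $\fB$ because $\cO(\sum D_i)$ and the
determinant of the normal space of $Z_w$ have the same $T$-weight at $w$.

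Now choose distinct points $z_1=1,z_2,\dots,z_n$ of $\bC^*$, and put $z_0=0$
and $z_\infty=\infty$. Let $\fM$ be the stack of $G$-bundles with a Borel
reduction, or flag, at each $z_a$. Forgetting the flags at $z_1,\dots,z_n$ is a
smooth proper map $\pi:\fM\to\fB$ with fibre $(G/B)^n$.

By \cite{LS}, a line bundle on $\fM$ is specified by a level and a weight at
each marked point. We write it as
$\Theta(K;\eta_0,\eta_\infty,\eta_1,\dots,\eta_n)$. Our convention is that, for
dominant $\eta_a$, its sections on the flag variety at $z_a$ form
$(V^{\eta_a})^*$. The standard formulas for the canonical bundle and the
Schubert divisors are
\begin{equation}\label{classes}
\omega_\fM=\Theta(-2h^\vee;-2\rho,\dots,-2\rho),\qquad
\pi^*\cO(D_j)=\Theta(a_j;\l_j,\l_j^*,0,\dots,0).
\end{equation}

Let $\tau=(\tau_a)$ be rational points of the open alcove, so that
$0<(\alpha,\tau_a)<1$ for all positive roots $\alpha$ of $\bg$. Let $\sigma$ be
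a reduction of a bundle to a standard maximal parabolic subgroup $Q$, and let
$R_Q$ be the set of roots of the unipotent radical of $Q$. Write $d(\sigma)$
for the degree of the vector bundle $\sigma^*(\bg/{\rm Lie}\,Q)$. Choose
$u_a\in W$ so that $\sigma(z_a)$ and the flag at $z_a$ are in the same relative
position as $Q$ and $u_aBu_a^{-1}$. A point of $\fM$ is \emph{$\tau$-stable} if
\begin{equation}\label{stable}
d(\sigma)>\sum_a\sum_{\alpha\in R_Q}(u_a^{-1}\alpha,\tau_a)
\end{equation}
for all $Q$ and $\sigma$. It is \emph{$\tau$-semistable} if the weak
inequalities hold. These conditions define open substacks
$\fM^s(\tau)\subseteq\fM^{ss}(\tau)$.

\begin{theorem}[{\cite[Sections 8--9]{Te}, \cite[Section 2]{TW}; see also
\cite{Ku4}}]\label{moduli}
The stack $\fM^{ss}(\tau)$ has a projective moduli space $M(\tau)$, in which
non-isomorphic stable bundles have distinct images. If $\tau_a=\eta_a/K$ with
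$K>0$ and the $\eta_a$ integral, then on $\fM^{ss}(\tau)$ a positive power of
$\Theta(K;\eta)$ is the pullback of an ample line bundle on $M(\tau)$. If
$\fM^{ss}(\tau)=\fM^s(\tau)$, this is a proper Deligne-Mumford stack with coarse
space $M(\tau)$.
\end{theorem}

We will need two lemmas. The first shows that any fixed bundle becomes stable
once it carries enough general flags.

\begin{lemma}\label{codim}
Suppose that $\epsilon\le(\alpha,\tau_a)\le1-\epsilon$ for all $a$ and all
positive roots $\alpha$ of $\bg$, where $\epsilon>0$. Let $\cE$ be a point of
$\fB$. In the fibre $(G/B)^n$ of $\pi$ over $\cE$, the points which are not
$\tau$-stable have codimension at least
$\epsilon n-3\dim G-h^1(\bP^1,{\rm ad}\,\cE)$.
\end{lemma}

\begin{proof}
Fix $Q$, a degree $d$ and positions $u_a$ which violate \eqref{stable}. The
reductions of degree $d$ form a scheme of finite type, with tangent spaces
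$H^0(\sigma^*(\bg/{\rm Lie}\,Q))$. The bundle $\sigma^*(\bg/{\rm Lie}\,Q)$ is a
quotient of ${\rm ad}\,\cE$. By Riemann-Roch, this scheme therefore has
dimension at most $d+\dim G+h^1({\rm ad}\,\cE)$.

For a given $\sigma$, the flags at $z_a$ in position $u_a$ have codimension
$$c_a=\#\{\alpha\in R_Q\ |\ u_a^{-1}\alpha>0\}.$$
The inner sum in \eqref{stable} is at most $c_a-\epsilon$. Bounding it by
$\dim G$ for $a=0,\infty$, we get $d\le2\dim G+\sum_{a=1}^nc_a-\epsilon n$.
So the flags which occur for these data have codimension at least
$$\sum_{a=1}^nc_a-d-\dim G-h^1({\rm ad}\,\cE)
\ge\epsilon n-3\dim G-h^1({\rm ad}\,\cE).$$
Only finitely many choices of $Q$, $d$ and $u_a$ occur.
\end{proof}

The second lemma is an orbifold form of Kawamata-Viehweg vanishing.

\begin{lemma}\label{kv}
Let $X$ be an integral proper Deligne-Mumford stack over $\bC$ with rational
singularities and projective coarse space $Y$. Let $A$ be a line bundle on $X$,
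a positive power of which is pulled back from a nef and big line bundle on $Y$.
Then $H^1(X,\omega_X\ox A)=0$.
\end{lemma}

\begin{proof}
A functorial resolution $f:X'\to X$ is projective and satisfies
$Rf_*\omega_{X'}=\omega_X$, so we may assume that $X$ is smooth. Pushing
forward to $Y$ is exact. The generic stabilizer acts trivially on $\omega_X$.
If it acts nontrivially on $A$, then $\omega_X\ox A$ pushes forward to zero.

Otherwise $A$ is the pullback of a nef and big $\bQ$-divisor $D$ on $Y$. The
coefficient in $D$ of a prime divisor $C$ lies in $\frac1{m_C}\bZ$, where $m_C$
is the ramification index of $X\to Y$ along $C$. Put
$\Delta=\sum_C(1-1/m_C)C$. The variety $Y$ is $\bQ$-factorial, the pair
$(Y,\Delta)$ is Kawamata log terminal, and $K_Y+\Delta$ pulls back to $K_X$.
Hence $\omega_X\ox A$ pushes forward to
$$\cO_Y(\lfloor K_Y+\Delta+D\rfloor)=\cO_Y(K_Y+\lceil D\rceil).$$
Since $0\le\lceil D\rceil-D\le\Delta$, the pair $(Y,\lceil D\rceil-D)$ is also
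Kawamata log terminal. The Kawamata-Viehweg theorem
\cite[Theorem 1-2-5 and Remark 1-2-6]{KMM} says that for such a pair, with $D$
nef and big, $\cO_Y(K_Y+\lceil D\rceil)$ has no higher cohomology.
\end{proof}

\section{A Filtration of the Walton Space}

In this section we prove parts (a) and (b) of Theorem \ref{main}. Put
$$L=\Theta(k;\nu,\mu^*,\l^*,0,\dots,0),\qquad \cV=\pi_*L .$$
By the Borel-Weil theorem, $\cV$ is a line bundle on $\fB$ tensored with the
vector bundle associated to $V^\l$ at the point $t=1$. In terms of transition
functions, a section of $\cV$ gives a $V^\l$-valued function $\varphi$ on the
central extension of $G[t,t^{-1}]$ such that
\begin{equation}\label{equiv}
\varphi(b\,g\,b')=e^{-\hat\nu}(b)\,e^{-\hat\mu}(b')\;b(1)\varphi(g)
\end{equation}
for $b$ over $I^+$ and $b'$ over $I^-$.

For $w\in\hW_J$, let $\partial_JZ_w$ be the reduced union of the $Z_y$ with
$y\in\hW_J$ and $y>w$. It is a divisor in $Z_w$, possibly empty. Let
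$\cS_w=\cO_{Z_w}(-\partial_JZ_w)$ be its ideal sheaf. List the elements of
$\hW_J$ as $w_1,w_2,\dots$ in order of nondecreasing length. Let $\cJ_l$ be the
ideal sheaf of the reduced closed substack $Y_l=\bigcup_{l'>l}Z_{w_{l'}}$, so
that $\cJ_0=0$.

\begin{lemma}\label{slices}
We have $\cJ_l/\cJ_{l-1}\cong\cS_{w_l}$. For $w\in\hW_J$ we have
$$\omega_{Z_w}\cong\omega_\fB\Big(\sum_{j\in J}D_j\Big)\ox\cS_w .$$
\end{lemma}

\begin{proof}
Put $w=w_l$. Since $Y_{l-1}=Y_l\cup Z_w$, the quotient $\cJ_l/\cJ_{l-1}$ is the
ideal of $Y_l\cap Z_w$ in $Z_w$. This intersection is reduced by Theorem
\ref{schubert}(b), and it contains $\partial_JZ_w$. Conversely, suppose that
$y\ge w$ and $y\ge w_{l'}$ with $l'>l$. The set $\{u\in\hW_J\ |\ u\le y\}$ has
a greatest element $u$ \cite{BFL}. Since $w_{l'}\not\le w$, we have $u>w$, and
so $[y]\in\partial_JZ_w$.

If $y$ covers $w$ in the Bruhat order, a reduced word for $y$ is obtained by
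inserting one letter in a reduced word for $w$. So either $y\in\hW_J$, or
$y\ge r_j$ for exactly one $j\notin J$. For $j\notin J$, the Cartier divisor
$D_j$ does not contain $Z_w$, and $D_j\cap Z_w$ is reduced. Therefore
$$\partial Z_w=\partial_JZ_w+\sum_{j\notin J}D_j|_{Z_w}$$
as Weil divisors. Now apply Theorem \ref{schubert}(c).
\end{proof}

\begin{lemma}\label{sections}
Let $w\in\hW_J$ and $\xi=w\circ\mu$. If $w$ is the longest element of $\hW_J$
taking $\mu$ to $\xi$, then evaluation at $w$ is an isomorphism
$H^0(\fB,\cV\ox\cS_w)\to S_J(\xi)$, and Theorem \ref{main}(a) holds. Otherwise
$H^0(\fB,\cV\ox\cS_w)=0$.
\end{lemma}

\begin{proof}
A section $\varphi$ of $\cV$ over the dense open point $[w]$ of $Z_w$ is the
same as a vector of the fibre fixed by the automorphism group. By
\eqref{equiv}, it is given by a vector $v=\varphi(w)\in V^\l_{\nu-\xi}$ with
\begin{equation}\label{inv}
e_\alpha v=0\quad\hbox{whenever }\alpha\in\hR^+,\ w^{-1}\alpha<0 .
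\end{equation}
These are the roots with $|r_\alpha w|<|w|$. They lie in $\hR_J$ and have
$\la\hat\xi,\alpha\ra\le0$, so $p_J(\xi,\alpha)=1$ for them.

Now let $\alpha\in\hR^+$ with $w^{-1}\alpha>0$. Put $y=r_\alpha w>w$ and
$m=\la\hat\xi,\alpha\ra\ge0$. As $g$ runs over the $SL_2$ attached to $\alpha$,
the map $g\mapsto[gw]$ factors through a map $\bP^1\to Z_w$. This map sends
the affine line $\{\exp(se_\alpha)\}$ to $[w]$ and the point $\infty$ to $[y]$.
By \eqref{equiv}, the pullback of $\cV$ is $\cO(m)\ox V^\l$, and $\varphi$
becomes the polynomial $\exp(se_\alpha)v$. It is regular at $\infty$ exactly
when $e_\alpha^{m+1}v=0$, and it vanishes there exactly when $e_\alpha^mv=0$.
Note that $y\in\hW_J$ if and only if $\alpha\in\hR_J$. So if $\varphi$ extends
to a section of $\cV\ox\cS_w$, then for all these roots
\begin{equation}\label{curve}
e_\alpha^{m}v=0\quad\hbox{if }\alpha\in\hR_J,\qquad
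e_\alpha^{m+1}v=0\quad\hbox{if }\alpha\notin\hR_J.
\end{equation}

Conversely, assume \eqref{inv}, and assume \eqref{curve} for the roots with
$|y|=|w|+1$. The corresponding $Z_y$ are the components of $\partial Z_w$.
Since $Z_w$ is normal, it is smooth at $[y]$. Let $o$ be the order of $\varphi$
along $Z_y$. As a section of $\cV(-oZ_y)$, $\varphi$ is regular and nonzero at
$[y]$. Its order at $\infty$ along our curve is therefore $o$ times a positive
intersection multiplicity. It follows that $o\ge0$, and that $o\ge1$ if
$y\in\hW_J$. By normality, $\varphi$ extends to a section of $\cV\ox\cS_w$.

Suppose that $w$ is the longest element taking $\mu$ to $\xi$. Then $w$ makes
negative every positive root of $\hR_J$ orthogonal to $\hat\mu$. So $m>0$ in
the first case of \eqref{curve}, and \eqref{inv} and \eqref{curve} together are
the equations of $S_J(\xi)$. If $w$ is not the longest, there is a $j\in J$
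with $\la\hat\mu,\alpha_j\ra=0$ and $w\alpha_j>0$. The root $\alpha=w\alpha_j$
has $m=0$, and \eqref{curve} forces $v=0$.
\end{proof}

The case $J=\emptyset$ identifies $H^0(\fB,\cV)$ with the Walton space. By
Theorem \ref{ff},
\begin{equation}\label{total}
\fus=h^0(\fB,\cV)=h^0(\fM,L).
\end{equation}
The value of a global section at $y\in\hW$ has weight $\nu-y\circ\mu$, which is
a weight of $V^\l$ for only finitely many $y$. Fix $s$ such that $Y_s$ contains
none of these points $[y]$. Then $H^0(\fB,\cV\ox\cJ_s)=H^0(\fB,\cV)$, and Lemma
\ref{sections} gives
\begin{equation}\label{pieces}
\bigoplus_{l=1}^sH^0(\fB,\cV\ox\cS_{w_l})\cong
\bigoplus_{\xi\in\hW_J\circ\mu}S_J(\xi).
\end{equation}
The subspaces $H^0(\fB,\cV\ox\cJ_l)$, for $0\le l\le s$, filter the Walton
space. By Lemma \ref{slices}, the associated graded space embeds in
\eqref{pieces}. This proves Theorem \ref{main}(b).

\section{Conclusion of the Proof}

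Assume \eqref{hyp}. It remains to show that $\fus$ is at least the dimension
of \eqref{pieces}. Neither number depends on the number $n$ of marked points
in $\bC^*$, so we are free to make $n$ large. Consider the line bundle
$$A=L\ox\omega_\fM^{-1}\ox\pi^*\cO\Big(-\sum_{j\in J}D_j\Big).$$
Put $X_w=\pi^{-1}(Z_w)$. Since $\pi$ is smooth, $X_w$ has rational
singularities, and Lemma \ref{slices} gives
\begin{equation}\label{adjoint}
L\ox\pi^*\cS_w\cong\omega_{X_w}\ox A\qquad(w\in\hW_J).
\end{equation}
By \eqref{classes}, $A=\Theta(K;\eta)$, where $K=k+2h^\vee-a_J$ and
\begin{align*}
\eta_0&=\nu+2\rho-\rho_J, &\eta_\infty&=(\mu+2\rho-\rho_J)^*,\\
\eta_1&=\l^*+2\rho, &\eta_a&=2\rho\quad(2\le a\le n).
\end{align*}
All these weights are strictly dominant. Since $(\rho_J,\theta)\ge a_J-1$, we
have $(\eta_a,\theta)\le K-1$ for $a=0,\infty$. For $1\le a\le n$, condition
\eqref{hyp} gives
$$(\eta_a,\theta)\le\la\l,\theta\ra+2h^\vee-2\le K-1 .$$
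This is the only place where \eqref{hyp} is used. So the points
$\tau_a=\eta_a/K$ lie in the open alcove, and Lemma \ref{codim} applies with an
$\epsilon$ independent of $n$.

Choose $n$ so large that the non-stable locus has codimension at least $2$ in
the fibre over $[w]$, for $w=w_1,\dots,w_s$ and for all $w\in\hW$ with
$|w|\le1$. Then each of $X_{w_1},\dots,X_{w_s}$ meets $\fM^s(\tau)$. The points
$[w]$ with $|w|\ge2$ form a closed subset of codimension $2$ in $\fB$, so the
complement of $\fM^s(\tau)$ has codimension at least $2$ in $\fM$.

Equality in \eqref{stable} can hold only for weights on a locally finite family
of hyperplanes. Choose a rational $\tau'$ which is close to $\tau$ and lies on
none of them. Then
$$\fM^s(\tau)\subseteq\fU:=\fM^s(\tau')=\fM^{ss}(\tau')
\subseteq\fM^{ss}(\tau).$$
By Theorem \ref{moduli}, $\fU$ is a proper Deligne-Mumford stack with
projective coarse space. Moreover, a positive power of $A|_\fU$ is the pullback
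of an ample line bundle under $\fU\to M(\tau)$.

For $l\le s$, the stack $X_{w_l}\cap\fU$ is integral and closed in $\fU$. Its
map to $M(\tau)$ is injective on the dense open set of $\tau$-stable points.
So the power of $A$ comes from a nef and big line bundle on its coarse space.
Lemma \ref{kv} and \eqref{adjoint} now give
$$H^1(\fU,L\ox\pi^*\cS_{w_l})=0\qquad(1\le l\le s).$$
Apply this to the exact sequences
$$0\to L\ox\pi^*\cJ_{l-1}\to L\ox\pi^*\cJ_l\to L\ox\pi^*\cS_{w_l}\to0 .$$
By induction on $l$, we find that $H^1(\fU,L\ox\pi^*\cJ_l)=0$ and that the
sequences remain exact on sections over $\fU$.

The stack $\fM$ is smooth and $\fM\setminus\fU$ has codimension at least $2$,
so sections of $L$ over $\fU$ extend to $\fM$. With \eqref{total} we obtain
$$\fus=h^0(\fU,L)\ge h^0(\fU,L\ox\pi^*\cJ_s)
=\sum_{l=1}^sh^0(\fU,L\ox\pi^*\cS_{w_l}).$$
Finally, $L\ox\pi^*\cS_{w_l}$ is torsion free on the integral stack $X_{w_l}$,
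so its sections restrict injectively to $\fU$. Hence
$$h^0(\fU,L\ox\pi^*\cS_{w_l})\ge h^0(\fM,L\ox\pi^*\cS_{w_l})
=h^0(\fB,\cV\ox\cS_{w_l}).$$
Thus $\fus$ is at least the dimension of \eqref{pieces}, and Theorem \ref{main}
is proved. \qed

\section{The Fusion PRV Conjecture}

\begin{proof}[Proof of Theorem \ref{prv}(a)]
Write $k=2s$ with $s$ odd. Outside types $A$ and $C$, the highest root is a
fundamental weight $\l_j$, and $\alpha_j$ is long. We have
$s\theta-r_j(s\theta)=s\alpha_j\in W(s\theta)$, so the triple is a PRV triple.

Let $\bk$ be the fixed algebra of the involution of $\bg$ which acts on the
$\alpha$ root space by $(-1)^{(\alpha,\theta)}$. The number $(\alpha,\theta)$
is the coefficient of $\alpha_j$ in $\alpha$. So $\bk$ is the semisimple
Borel-de Siebenthal subalgebra with simple roots $\bar\alpha_i$, for
$0\le i\le\ell$ and $i\ne j$. Since $\hat\mu=s\Lambda_j$, a vector in the
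Walton space has weight $0$ and is killed by all $e_i$ with $i\ne j$. It is
therefore $\bk$-invariant.

By the Cartan-Helgason theorem \cite[Chapter V, Theorem 4.1]{He}, the weights
$\eta$ with $(V^\eta)^\bk\ne0$ are the dominant elements of a lattice. This
lattice does not contain $\theta$, because $\bk$ is semisimple and contains
$H$. We claim that it contains $2\theta$. Let $x'$ be the orthogonal projection
of $x\in\bg$ on the $sl_2$ attached to $\theta$, which is an ideal of $\bk$.
The quadratic function $x\mapsto(x',x')$ is $\bk$-invariant. It is nonzero on
any nilpotent element of the $sl_2$ attached to $\alpha_j$ which has a nonzero
component in $H$. Such an element lies in the orbit $Ge_\theta$. The quadratic
functions on that orbit form $(V^{2\theta})^*\cong V^{2\theta}$, which proves
the claim. As $s$ is odd, the lattice cannot contain $s\theta$, and so
$\fus=0$.
\end{proof}

For part (b), type $A$ is Belkale's theorem, so let $\bg=so(E)$ or $sp(E)$. We
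use free fermions on a tensor product $E\ox F$, as in level-rank duality
\cite{Ha}. Isotropic flags in general position play a related role in
\cite{BK}.

Choose a weight basis $x_i$ of $E$, where $i=\pm1,\dots,\pm\ell$, and also
$i=0$ in type $B$, such that $x_i$ pairs only with $x_{-i}$. Write weights in
the usual coordinates $q=(q_1,\dots,q_\ell)$, and put $q_{-i}=-q_i$ and
$q_0=0$. Let $m=k$ in the orthogonal case and $m=2k$ in the symplectic case.
Then $\la\hat q,\bar\alpha+n\delta\ra$ has the same sign as
$q\cdot\bar\alpha+mn$.

Let $(\l,\mu,\nu)$ be a PRV triple. By \eqref{sym}, an even number of its
weights have half-integral coordinates. By symmetry we may assume that
$\l\in\bZ^\ell$. Put $\bI=\bZ+\frac12$ if $\mu\in\bZ^\ell$, and $\bI=\bZ$
otherwise. Let $F$ have basis $y_p$, for $p\in\bI/m\bZ$. Give $F$ a
nondegenerate form, with the same symmetry as the form on $E$, for which $y_p$
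pairs only with $y_{-p}$. Then $E\ox F$ is an orthogonal space.

\begin{lemma}\label{flag}
Exclude the case where $E$ is orthogonal, $\bI=\bZ+\frac12$ and
$m\equiv2\pmod4$. Then $F$ has a complete flag $(F_a)$ with
$F_a^\perp=F_{m-a}$ and the following property. For every set $\Sigma$ of $a$
consecutive indices in $\bI/m\bZ$, the coordinate projection
$F_a\to\bC^\Sigma$ is bijective.
\end{lemma}

\begin{proof}
The condition says that $F_a$ pairs perfectly with the span $C$ of the $y_{-p}$
with $p\in\Sigma$. By taking orthogonal complements, it is enough to treat
$a\le m/2$. The variety of flags with $F_a^\perp=F_{m-a}$ is irreducible,
unless $F$ is orthogonal of even dimension. In that case it has two components,
distinguished by the family of the maximal isotropic subspace $F_{m/2}$. The
conditions are open, so it suffices to satisfy them one at a time on a common
component.

Write $C=C_0\oplus C_1$, where $C_0$ is the radical, and put $b=\dim C_1$.
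Choose an isotropic subspace $C_0'$ dual to $C_0$ and orthogonal to $C_1$. The
orthogonal complement of $C\oplus C_0'$ is nondegenerate of dimension
$m-2a+b\ge b$. So there is a linear map $\iota$ from $C_1$ into this complement
which changes the sign of the form. The subspace
$$F_a=C_0'\oplus\{x+\iota x\ |\ x\in C_1\}$$
is isotropic and pairs perfectly with $C$.

It remains to choose the component when $F$ is orthogonal and $m$ is even. If
$a<m/2$, then $F_a$ belongs to flags in both components. If $a=m/2$ and $b>0$,
composing $\iota$ with a reflection changes the family of $F_a$. So suppose
that $a=m/2$ and $C$ is isotropic. This is impossible for $\bI=\bZ$, since
$\Sigma$ then contains $0$ or $m/2$. For $\bI=\bZ+\frac12$ it forces
$\Sigma=\pm\{\frac12,\dots,\frac{m-1}2\}$. The two resulting subspaces pair
perfectly with each other. They lie in the same family because $4$ divides $m$,
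and we choose that family.
\end{proof}

\begin{proof}[Proof of Theorem \ref{prv}(b)]
Under the hypotheses of (b), Lemma \ref{flag} applies. Let $\cA$ be the vertex
superalgebra of free fermions on $E\ox F$. Consider the Clifford algebra with
generators $\psi_i(p)$, for $p\in\bI$, and relations
$$\psi_i(p)\psi_j(p')+\psi_j(p')\psi_i(p)
=\delta_{p+p',0}\,(x_i\ox y_p,\,x_j\ox y_{p'}).$$
Let $\cF$ be an irreducible Fock module, generated by a vector killed by all
$\psi_i(p)$ with $p>0$. We do not require a parity grading on $\cF$. The fields
$$Y(x_i\ox y_p,z)=\sum_{p'\equiv p\ ({\rm mod}\ m)}\psi_i(p')\,z^{-p'/m-1/2}$$
make $\cF$ a twisted $\cA$-module in the standard way \cite{DZ}. The twisting
isometry acts only on $F$, so it fixes the currents of $\bg$. These currents
give integrable actions of $\bgh$ of level $k$ on $\cA$ and on $\cF$. Both are
direct sums of irreducible highest weight modules. For $X\in\bg$ we have
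\begin{equation}\label{current}
[X\ox t^n,\psi_i(p)]=\sum_jX_{ji}\,\psi_j(p+mn).
\end{equation}

For $q\in\mu+\bZ^\ell$, let $u_q\in\cF$ be the vector killed by all $\psi_i(p)$
with $p+q_i>0$. It is unique up to a scalar and has weight $q$. The modes with
$p+q_i<0$ generate $\cF$ freely from $u_q$. A nonempty product of them of
weight zero has $\sum p<0$, so $u_q$ spans its weight space for $H\oplus\bC d$.

If $\la\hat q,\alpha\ra\ge0$, then \eqref{current} shows that bracketing with
$e_\alpha$ does not decrease $p+q_i$. So $e_\alpha$ preserves the line
$\bC u_q$, and hence kills it. A Weyl group translate of $u_q$ is therefore a
highest weight vector. Thus $u_q$ lies in a summand $\hV^\eta$ of $\cF$, where
$\eta$ is the element of $P_k^+$ in $\hW\circ q$. Choose $\gamma\in W\l$ with
$\mu+\gamma\in\hW\circ\nu$. Then $u_\mu$ lies in a summand $\hV^\mu$, and
$u_{\mu+\gamma}$ lies in a summand $\hV^\nu$.

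The same argument applies to $\cA$. Choose a basis $g_1,\dots,g_m$ adapted to
the flag of Lemma \ref{flag}, with $g_a$ pairing only with $g_{m+1-a}$. Give
the mode $(x_i\ox g_a)(r)$, for $r\in\bZ+\frac12$, the label
$p=mr+\frac{m+1}2-a$. The labels run once over $\bZ+\frac12$, only opposite
labels pair, and \eqref{current} holds. Since $|\gamma_i|\le m$, the vector
corresponding to $\gamma$ is
$$u=\prod_{i:\,\gamma_i>0}\ \prod_{a=1}^{\gamma_i}
(x_i\ox g_a)(-\tfrac12)\,\mathbf 1,$$
where $i$ runs over $\pm1,\dots,\pm\ell$. A $W$-translate of $u$ is a highest
weight vector, so $u$ lies in the top component $V^\l$ of a summand $\hV^\l$ of
$\cA$.

The $x_i$ with $\gamma_i>0$ span an isotropic subspace of $E$. Hence $Y(u,z)$
acts on $\cF$ as the product of the fields $Y(x_i\ox g_a,z)$, all of whose
modes anticommute. Up to a nonzero scalar,
$$u_{\mu+\gamma}=\prod_{i:\,\gamma_i>0}\ \
\prod_{-\mu_i-\gamma_i<p<-\mu_i}\psi_i(p)\;u_\mu .$$
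So the coefficient of $u_{\mu+\gamma}$ in $Y(u,1)u_\mu$ is, up to a nonzero
scalar, a product of determinants. The $i$-th one is the determinant of the
projection of $F_{\gamma_i}$ on the $\gamma_i$ consecutive coordinates $p$ in
this formula. By Lemma \ref{flag}, the coefficient is nonzero.

For $v\in V^\l$, let $\Phi(v)$ be the map from $\hV^\mu$ to the graded
completion of $\hV^\nu$ obtained from $Y(v,1)$ by restriction and projection.
Since $u_{\mu+\gamma}$ spans its weight space, we have shown that $\Phi\ne0$.
The vectors $v$ are killed by $\bg\ox t\bC[t]$, so the commutator formula gives
$$[X\ox t^n,\Phi(v)]=\Phi(Xv).$$
Let $\phi(v)$ be the matrix coefficient of $\Phi(v)$ between the two highest
weight vectors. The last relation expresses every matrix coefficient of $\Phi$
in terms of $\phi$, so $\phi\ne0$. It also shows that $\phi$ is supported on
$V^\l_{\nu-\mu}$. Finally, $f_i^{\la\hat\mu,\alpha_i\ra+1}$ kills the highest
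weight vector of $\hV^\mu$, so $\phi$ vanishes on
$f_i^{\la\hat\mu,\alpha_i\ra+1}V^\l$ for $0\le i\le\ell$. The vector which
represents $\phi$ under the contravariant form is thus a nonzero element of the
Walton space. By Theorem \ref{ff}, $\fus\ge1$.
\end{proof}

\begin{thebibliography}{KMM}

\bibitem[Be]{Be} P. Belkale,
{\em Quantum generalization of the Horn conjecture},
J. Amer. Math. Soc. {\bf 21} (2008), 365--408.

\bibitem[BK]{BK} P. Belkale, S. Kumar,
{\em Eigencone, saturation and Horn problems for symplectic and odd orthogonal
groups}, J. Algebraic Geom. {\bf 19} (2010), 199--242.

\bibitem[BFL]{BFL} S. Billey, C. K. Fan, J. Losonczy,
{\em The parabolic map}, J. Algebra {\bf 214} (1999), 1--7.

\bibitem[Bo1]{Bo1} A. Boysal,
{\em On a lower bound for the dimension of non-abelian theta functions of
positive genus}, arXiv:math/0612022.

\bibitem[Bo2]{Bo2} A. Boysal,
{\em PRV for the fusion product, the case $\lambda\gg\mu$}, arXiv:2011.10986.

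\bibitem[CK]{CK} I. Cherednik, S. Kato,
{\em Nonsymmetric Rogers-Ramanujan sums and thick Demazure modules},
Adv. Math. {\bf 374} (2020).

\bibitem[DZ]{DZ} C. Dong, Z. Zhao,
{\em Twisted representations of vertex operator superalgebras},
Commun. Contemp. Math. {\bf 8} (2006), 101--121.

\bibitem[Fei]{Fei} J. Fei,
{\em Three-point conformal blocks in type $A$ via theta bases and Laurent
phenomenon algebras}, arXiv:2612.05264.

\bibitem[FF]{FF} A. J. Feingold, S. Fredenhagen,
{\em A new perspective on the Frenkel-Zhu fusion rule theorem},
J. Algebra {\bf 320} (2008), 2079--2100; arXiv:0710.1620.

\bibitem[FZ]{FZ} I. B. Frenkel, Y. Zhu,
{\em Vertex operator algebras associated to representations of affine and
Virasoro algebras}, Duke Math. J. {\bf 66} (1992), 123--168.

\bibitem[Ha]{Ha} K. Hasegawa,
{\em Spin module versions of Weyl's reciprocity theorem for classical Kac-Moody
Lie algebras}, Publ. Res. Inst. Math. Sci. {\bf 25} (1989), 741--828.

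\bibitem[He]{He} S. Helgason,
{\em Groups and Geometric Analysis}, Academic Press, 1984.

\bibitem[Kac]{Kac} V. G. Kac,
{\em Infinite Dimensional Lie Algebras}, third edition, Cambridge University
Press, 1990.

\bibitem[vdK]{vdK} W. van der Kallen,
{\em Longest weight vectors and excellent filtrations},
Math. Z. {\bf 201} (1989), 19--31.

\bibitem[Kat]{Kat} S. Kato,
{\em Frobenius splitting of thick flag manifolds of Kac-Moody algebras},
arXiv:1707.03773.

\bibitem[KMM]{KMM} Y. Kawamata, K. Matsuda, K. Matsuki,
{\em Introduction to the minimal model problem},
Adv. Stud. Pure Math. {\bf 10} (1987), 283--360.

\bibitem[Ku1]{Ku1} S. Kumar,
{\em Proof of the Parthasarathy-Ranga Rao-Varadarajan conjecture},
Invent. Math. {\bf 93} (1988), 117--130.

\bibitem[Ku2]{Ku2} S. Kumar,
{\em A refinement of the PRV conjecture},
Invent. Math. {\bf 97} (1989), 305--311.

\bibitem[Ku3]{Ku3} S. Kumar,
{\em Positivity in $T$-equivariant $K$-theory of flag varieties associated to
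Kac-Moody groups}, J. Eur. Math. Soc. {\bf 19} (2017); arXiv:1209.6422.

\bibitem[Ku4]{Ku4} S. Kumar,
{\em Conformal Blocks, Generalized Theta Functions and the Verlinde Formula},
Cambridge University Press, 2022.

\bibitem[KS]{KS} S. Kumar, K. Schwede,
{\em Richardson varieties have Kawamata log terminal singularities},
Int. Math. Res. Not. (2014); arXiv:1203.6126.

\bibitem[LS]{LS} Y. Laszlo, C. Sorger,
{\em The line bundles on the moduli of parabolic $G$-bundles over curves and
their sections}, Ann. Sci. \'Ecole Norm. Sup. {\bf 30} (1997), 499--525.

\bibitem[Ma]{Ma} O. Mathieu,
{\em Construction d'un groupe de Kac-Moody et applications},
Compositio Math. {\bf 69} (1989), 37--60.

\bibitem[MPR]{MPR} P.-L. Montagard, B. Pasquier, N. Ressayre,
{\em Two generalizations of the PRV conjecture},
Compositio Math. {\bf 147} (2011); arXiv:1004.2119.

\bibitem[PRV]{PRV} K. R. Parthasarathy, R. Ranga Rao, V. S. Varadarajan,
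{\em Representations of complex semi-simple Lie groups and Lie algebras},
Ann. of Math. {\bf 85} (1967), 383--429.

\bibitem[Po]{Po} P. Polo,
{\em Vari\'et\'es de Schubert et excellentes filtrations},
Ast\'erisque {\bf 173--174} (1989), 281--311.

\bibitem[SZ]{SZ} X. Sun, M. Zhou,
{\em A finite dimensional proof of the Verlinde formula},
Sci. China Math. {\bf 63} (2020).

\bibitem[Te]{Te} C. Teleman,
{\em The quantization conjecture revisited},
Ann. of Math. {\bf 152} (2000), 1--43.

\bibitem[TW]{TW} C. Teleman, C. Woodward,
{\em Parabolic bundles, products of conjugacy classes, and Gromov-Witten
invariants}, Ann. Inst. Fourier {\bf 53} (2003), 713--748.

\bibitem[UW]{UW} A. Urichuk, M. A. Walton,
{\em Adjoint affine fusion and tadpoles}, J. Math. Phys. {\bf 57} (2016).

\bibitem[Wa1]{Wa1} M. A. Walton,
{\em Algorithm for WZW fusion rules: a proof},
Phys. Lett. B {\bf 241} (1990), 365--368.

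\bibitem[Wa2]{Wa2} M. A. Walton,
{\em Tensor products and fusion rules},
Canad. J. Phys. {\bf 72} (1994), 527--536.

\end{thebibliography}
\end{document}
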